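\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\title{Rotor-Router Recurrence by a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\textbf}

\newcounter{mycount}
\newenvironment{ilist}{\begin{list}{\rm(\roman{mycount})}%
   {\usecounter{mycount}\labelwidth=1cm\itemsep -2pt}}{\end{list}}

\begin{document}
\maketitle

\begin{abstract}
We give a proof in a few lines of the theorem of Angel and Holroyd that every
rotor mechanism on $\Z^d$ has a recurrent initial configuration. The method,
which is to count steps across the boundary of a single finite set, also gives
short proofs of their other four theorems. We answer a question of theirs by
exhibiting a graph and a mechanism with no recurrent configuration.
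\renewcommand{\thefootnote}{}
\footnotetext{Key words and phrases: rotor walk, recurrence, maximum
principle.}
\footnotetext{2020 Mathematics Subject Classification: 05C81; 82C20.}
\end{abstract}

\section{Introduction}

Throughout, graphs are simple, undirected, connected and infinite, and every
vertex has finite degree. A \df{rotor mechanism} arranges the neighbours of
each vertex in a cycle. A \df{rotor configuration} selects one neighbour of
each vertex, pictured as the target of an arrow called its \df{rotor}. In one
step of the \df{rotor walk}, a particle advances the rotor at its current
vertex by one place in the cycle and then follows it. Thus each vertex
\df{serves} its neighbours periodically, and choosing the initial
configuration amounts to choosing which neighbour each vertex serves first.

If a vertex is visited infinitely often then so are its neighbours, and hence
so are all vertices. The walk is then called \df{recurrent}; otherwise it is
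\df{transient}. A configuration is called recurrent if the walk is recurrent
from every starting vertex.

Recurrent configurations were found on the binary tree in
\cite{landau-levine} and on $\Z^2$ in \cite{h-propp}. Propp asked about the
nearest-neighbour lattice $\Z^d$ in higher dimensions, where random walk is
transient. Following simulations by Reddy \cite{reddy}, Angel and Holroyd
\cite{ah} gave the answer below. Our main purpose is to simplify its proof.

\begin{thm}[Angel and Holroyd]\label{T:zd}
Let $d\geq1$. Every rotor mechanism on $\Z^d$ has a recurrent configuration.
\end{thm}

The proof in \cite{ah} is already elementary, and follows the walk through
time in three stages. It locates the first directed edge to be used twice. It
then examines the first failure of the boundary of a cube to reflect the
particle, which yields one return. Finally it iterates, choosing after each
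return a new cube whose boundary is untouched. Theorem~\ref{T:zd} can also be
deduced from a recent criterion of Bou-Rabee and Peres
\cite[Proposition~2.8]{bp}. Their framework builds on the same repeated-edge
argument, the excursion decomposition of \cite{flp}, and the Abelian property.

We keep the configuration of \cite{ah}, but replace all three stages by one
inequality at one edge. If the walk is transient, add to the norm of each
vertex the number of steps along its busiest outgoing edge. The resulting
function tends to infinity, yet it cannot increase in the direction of the
walk's net flow. No stopping times or induction are needed. The comparison of
net flow with visit counts is familiar from the work of Levine and Peres
\cite{levine-peres} on aggregation; the point here is that the norm exactly
absorbs the rounding error.

The remaining theorems of \cite{ah} yield to the same method. We state them as
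Theorems \ref{T:start}--\ref{T:exact}.

\begin{thm}\label{T:start}
On any graph and for any mechanism, a configuration that gives a recurrent
walk from one starting vertex does so from all of them.
\end{thm}

An embedding of a graph in the plane is \df{locally finite} if no bounded set
contains infinitely many vertices.

\begin{thm}\label{T:planar}
Suppose that a graph has a locally finite planar embedding, and that each
rotor turns either clockwise or anticlockwise in it, the sense being allowed
to depend on the vertex. Then some configuration is recurrent.
\end{thm}

\begin{thm}\label{T:any}
Every graph carries a mechanism that has a recurrent configuration.
\end{thm}

For $x\in\Z^d$ write $\|x\|=\max_i|x_i|$, and let $\alpha(x)$ be the number of
neighbours of $x$ of smaller norm. Thus $\alpha(x)=1$ if $x\neq0$ and the
maximum is attained by just one coordinate, and $\alpha(x)=0$ otherwise.

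\begin{thm}\label{T:exact}
Every mechanism on $\Z^d$ has a recurrent configuration with the following
property. For each $k\geq0$, the walk from $0$, stopped just before its
$(k+1)$st step from $0$ to $(1,0,\dots,0)$, enters each vertex $x$ exactly
\[
\bigl[2d(k-\|x\|)+\alpha(x)\bigr]^+
\]
times.
\end{thm}

In \cite{ah}, Theorems \ref{T:start} and \ref{T:exact} rely on two results
quoted from \cite{hlmppw}: the Abelian property, and the theorem that a
unicycle generates an Eulerian tour. The proofs below use no outside results
on rotor walks.

Lastly, counting steps across boundaries settles the first open question of
\cite{ah}. We know of no earlier solution.

\begin{thm}\label{T:none}
There are a graph and a mechanism for which the rotor walk is transient for
all initial configurations and all starting vertices.
\end{thm}

\section{Recurrence on the lattice}\label{S:zd}

This section contains the whole proof of Theorem~\ref{T:zd}. For a transient
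walk, let $N(x,y)<\infty$ be the total number of steps from $x$ to its
neighbour $y$. We use two immediate facts.
\begin{itemize}
\item[(A)] If a finite set $S$ contains the starting vertex, then the walk
leaves $S$ once more often than it enters $S$. In particular,
$N(x,y)\geq N(y,x)+1$ for some neighbours $x\in S$ and $y\notin S$.
\item[(B)] At any vertex $y$, the counts $N(y,\cdot)$ differ by at most $1$,
and are non-increasing in the order in which $y$ first serves its neighbours.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:zd}]
Each vertex has at most one neighbour of smaller norm. If there is one, let it
be served first; set the other rotors in any way. Suppose that the walk from
some vertex $a$ is transient, and put
\[
f(x):=\|x\|+\max_z N(x,z),\qquad S:=\{x: f(x)\leq f(a)\}.
\]
The set $S$ is finite and contains $a$, so we may take $x\in S$ and
$y\notin S$ as in (A). If $\|y\|\leq\|x\|$, we use the bound
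$\max_z N(y,z)\leq N(y,x)+1$ from (B). Otherwise $\|y\|=\|x\|+1$ and $y$
serves $x$ first, so (B) gives $\max_z N(y,z)=N(y,x)$. In both cases
\[
f(y)\;\leq\;\|x\|+N(y,x)+1\;\leq\;\|x\|+N(x,y)\;\leq\;f(x).
\]
Hence $y\in S$, a contradiction.
\end{proof}

\section{The starting vertex}

To prove Theorem~\ref{T:start} we apply (A) to a different set. Write
$u(x)=\sum_y N(x,y)$ for the number of departures from $x$. The initial
configuration determines where each successive departure from $x$ goes.
Therefore, if $N',u'$ are the counts of a second walk with the same initial
configuration, then
\begin{equation}\label{mono}
u(x)\leq u'(x)\quad\Longrightarrow\quad
N(x,y)\leq N'(x,y)\ \text{ for all neighbours $y$ of $x$},
\end{equation}
and likewise with the two walks exchanged. This remains true if either walk is
stopped at a finite time. The idea of examining the set where one departure
count exceeds another appears in Kager and Levine's proof of the strong
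Abelian property \cite{kager-levine}.

\begin{proof}[Proof of Theorem~\ref{T:start}]
Suppose that the walk from $a$ is transient, with counts $N,u$, while the walk
from $b$ is recurrent. Stop the latter at a return to $b$, late enough that
its counts $N',u'$ satisfy $u'(a)>u(a)$. Then $S:=\{x:u(x)<u'(x)\}$ is finite
and contains $a$. For neighbours $x\in S$ and $y\notin S$, applying
\eqref{mono} at $x$ and at $y$ gives
\[
N(x,y)-N(y,x)\leq N'(x,y)-N'(y,x).
\]
Sum over all such pairs. The left side sums to $1$ by (A), and the right side
sums to $0$ because the stopped walk is closed. This is a contradiction.
\end{proof}

As observed in \cite{ah}, it follows that changing finitely many rotors
preserves recurrence. Any such change is achieved by advancing rotors one
place at a time, and one advance at $x$ is the effect of the first step of the
recurrent walk from $x$.

\section{Other graphs}

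Theorems \ref{T:planar} and \ref{T:any} follow on replacing the norm by a
function on the edges.

\begin{prop}\label{height}
Fix a graph and a mechanism. Suppose that each undirected edge $e$ is given a
\df{height} $h(e)\in\{0,1,2,\dots\}$, in such a way that:
\begin{ilist}
\item there are finitely many edges of each height;
\item the heights of edges with a common endpoint differ by at most $1$;
\item the lowest edges at each vertex form an interval in its cyclic order.
\end{ilist}
Then some configuration is recurrent.
\end{prop}

\begin{proof}
Using (iii), let each vertex serve its lowest edges before any others. Suppose
that the walk from $a$ is transient, and put
\[
w(x,y):=h(xy)+N(x,y),\qquad f(x):=\max_z w(x,z).
\]
Along the order of service at a vertex, $h$ is non-decreasing and $N$ is
non-increasing, and each changes by at most $1$ in total. Hence the values
$w(y,\cdot)$ at any vertex $y$ differ by at most $1$. The set
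$S:=\{x:f(x)\leq f(a)\}$ is finite by (i), and for $x\in S$ and $y\notin S$ as
in (A) we reach the contradiction
\[
f(y)\leq w(y,x)+1\leq w(x,y)\leq f(x).\qedhere
\]
\end{proof}

Fix a vertex $o$, and let $B_n$ be the set of vertices within graph distance
$n$ of $o$. Let $H_n$ be the finite subgraph formed by the edges with at least
one endpoint in $B_n$.

\begin{proof}[Proof of Theorem~\ref{T:any}]
Let $h(e)$ be the least $n$ with $e\in H_n$. Conditions (i) and (ii) hold, and
we are free to choose cyclic orders satisfying (iii).
\end{proof}

In the plane we fill in the bounded faces of $H_n$. This plays the role of the
construction of ``pincerless'' sets in \cite{ah}.

\begin{proof}[Proof of Theorem~\ref{T:planar}]
Let $U_n$ be the unbounded face of $H_n$, so that
$U_0\supseteq U_1\supseteq\cdots$. Each edge $e$, regarded as an arc without
its endpoints, is either contained in $U_n$ or disjoint from it. Let $h(e)$ be
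the least $n$ for which it is disjoint. An edge of height $n$ has its
endpoints in the compact set $\R^2\setminus U_n$, so local finiteness gives
(i).

Now let $x$ be a vertex whose edges do not all have the same height, and let
$n$ be their least height. Then $x\notin B_n$, since some edge at $x$ lies in
$U_n$. But $x$ is a vertex of $H_n$, since otherwise its edges would all lie
in one face of $H_n$. Hence $x\in B_{n+1}$, and every edge at $x$ has height
$n$ or $n+1$. This proves (ii).

The edges of $H_n$ at $x$ divide the plane near $x$ into sectors, each lying
in a single face of $H_n$. If there is more than one sector, then each is
bounded by two edges from $x$ to distinct vertices of $B_n$. Joining these
vertices by a path in $B_n$ gives a cycle of $H_n$ that separates this sector
from all the others. So only one sector lies in $U_n$. The edges of height
$n+1$ at $x$ are exactly those inside that sector. They form an interval in
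the cyclic order, and hence so do the remaining edges, proving (iii).
\end{proof}

We remark that (A) and (B) also give the criterion of \cite{bp}, which states
that the walk is recurrent if there is no infinite live path. Here, following
\cite{ah-trees,bp}, a self-avoiding path is \df{live} if each internal vertex
serves its successor before its predecessor. For a transient walk, (A) shows
that infinitely many vertices can be reached from the start along directed
edges $(x,y)$ with $N(x,y)>N(y,x)$. By K\H{o}nig's lemma there is an infinite
self-avoiding path of such edges. Consecutive vertices $x,y,z$ on it satisfy
$N(y,z)\leq N(y,x)+1\leq N(x,y)$. The counts along the path are therefore
eventually constant. From then on $N(y,z)=N(y,x)+1$, so by (B) a tail of the
path is live.

\section{Exact visit counts}

For Theorem~\ref{T:exact} we write down the edge counts and then verify them.
This method, including the use of last departures, is that of
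\cite{kager-levine} and \cite{friedrich-levine}. We give the argument in full.

\begin{proof}[Proof of Theorem~\ref{T:exact}]
Use the recurrent configuration of Section~\ref{S:zd}, with the free rotors
set as follows. The origin serves $(1,0,\dots,0)$ first, and each $x\neq0$
with $\alpha(x)=0$ serves \emph{last} some neighbour of smaller $\ell^1$ norm.
Let $N,u$ be the counts of the stopped walk. This walk is closed, so it enters
each vertex $x$ exactly $u(x)$ times; also $u(0)=2dk$. Define
\begin{align*}
N'(x,y)&:=\bigl[k-\min(\|x\|,\|y\|)\bigr]^+,\\
u'(x)&:=\sum_yN'(x,y)=\bigl[2d(k-\|x\|)+\alpha(x)\bigr]^+,
\end{align*}
where $y$ ranges over the neighbours of $x$. We must show that $u=u'$.

The numbers $N'(x,\cdot)$ are all equal, except that the one for the neighbour
served first may be larger by $1$. So they count the destinations of the first
$u'(x)$ departures from $x$, and \eqref{mono} applies. Let $S$ be either
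$\{u>u'\}$ or $\{u<u'\}$; both are finite and omit $0$. Since the walk is
closed and $N'$ is symmetric,
\[
\sum_{x\in S,\ y\notin S}
\Bigl(\bigl[N(x,y)-N'(x,y)\bigr]+\bigl[N'(y,x)-N(y,x)\bigr]\Bigr)=0,
\]
the sum being over neighbouring pairs. By \eqref{mono}, the square brackets
are all non-negative or all non-positive. Hence
\begin{equation}\label{equal}
N(x,y)=N'(x,y)\quad\text{for all neighbours $x\in S$ and $y\notin S$}.
\end{equation}

If $S=\{u>u'\}$ is non-empty, consider the last step taken from a vertex of
$S$, say from $x$ to $y$. Then $y\notin S$, because the walk ends at $0$. This
step is departure number $u(x)>u'(x)$ from $x$, so $N(x,y)>N'(x,y)$,
contradicting \eqref{equal}.

If $S=\{u<u'\}$ is non-empty, take $x\in S$ of least $\ell^1$ norm. Then
$u'(x)$ is positive and congruent to $\alpha(x)$ modulo $2d$. By the choice of
rotors, departure number $u'(x)$ from $x$ goes to a neighbour $y$ of smaller
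$\ell^1$ norm. Thus $y\notin S$ and $N(x,y)<N'(x,y)$, again contradicting
\eqref{equal}.
\end{proof}

\section{Unavoidable transience}

In our final example the mechanism forces several outward steps between any
two inward steps from the same vertex.

\begin{proof}[Proof of Theorem~\ref{T:none}]
Take disjoint sets $L_0=\{o\},L_1,L_2,\dots$ with $|L_n|=2^n$, and join every
vertex of $L_n$ to every vertex of $L_{n+1}$. For $n\geq1$, a vertex of $L_n$
has $2^{n-1}$ inward and $2^{n+1}$ outward neighbours. Order them cyclically
so that each inward neighbour is followed by four outward ones.

Suppose that, for some configuration, the walk from $o$ returns to $o$ four
times, and stop it at the fourth return. Let $F_n$ be the number of steps from
$L_n$ to $L_{n-1}$, so that $F_1=4$. As the walk is closed, $F_n$ is also the
number of steps from $L_{n-1}$ to $L_n$. A vertex that sends the particle
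inward $j$ times sends it outward at least $4(j-1)$ times. Summing over $L_n$
gives
\[
F_{n+1}\geq4(F_n-2^n),\qquad n\geq1.
\]
By induction $F_n\geq2^{n+1}$ for every $n\geq1$, which is impossible for a
finite walk. So the walk from $o$ is transient, and by Theorem~\ref{T:start}
so is the walk from any other vertex.
\end{proof}

\section*{Open Questions}

\begin{ilist}
\item The graph in Theorem~\ref{T:none} has unbounded degrees. Does every
mechanism on a graph of bounded degree have a recurrent configuration?
\item Does Theorem~\ref{T:planar} remain true for mechanisms that are
unrelated to the embedding?
\end{ilist}

\end{document}
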